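\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Bipolynomial Roth theorems]
{An elementary proof of two bipolynomial Roth theorems in $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Chen, Guo and Li on the pattern $x$, $x+P_1(t)$, $x+P_2(t)$ in dense sets and in fractal sets of real numbers. The key estimate follows from two applications of the Cauchy--Schwarz inequality and one integration by parts. No Fourier analysis is used.
\end{abstract}

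\maketitle


\section{Introduction}\label{sec1}

By a theorem of Bergelson and Leibman \cite{BL96}, a set of integers of positive density contains a nontrivial progression $x, x+P_1(t),\ldots,x+P_m(t)$ whenever the $P_i$ are integer polynomials vanishing at the origin. The first effective bound for the pattern $x$, $x+t$, $x+t^2$ is due to Peluse and Prendiville \cite{PP19}.

On the real line the mere existence of such patterns follows from the Lebesgue density theorem, and the problem is to find one with $t$ not too small. Bourgain \cite{Bourgain88} solved it for $x$, $x+t$, $x+t^d$. Durcik, Guo and Roos \cite{DGR19} replaced $t^d$ by a polynomial, and Chen, Guo and Li \cite{CGL} treated two polynomials of different degrees. Krause, Mirek, Peluse and Wright \cite{KMPW} then allowed any number of polynomials of different degrees. Their gap bound is singly exponential, but it requires the ambient interval to be long in terms of the density.

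Our main purpose is to give a simple proof of the following result. It is \cite[Theorem 1.1]{CGL}, with $\varepsilon^{-4}$ in place of $\varepsilon^{-6}$.

\begin{theorem}\label{thm1}
Let $P_1$ and $P_2$ be real polynomials with $P_1(0)=P_2(0)=0$ and $1\leq\deg P_1<\deg P_2$. There is a constant $c=c(P_1,P_2)>0$ with the following property. If $0<\varepsilon\leq 1$, $N>1$, and $S\subset[0,N]$ is measurable with $|S|\geq\varepsilon N$, then $S$ contains three points
\begin{equation*}
x,\quad x+P_1(t),\quad x+P_2(t)
\end{equation*}
with $t>\delta N^{1/\deg P_2}$, where $\delta=\exp(-\exp(c\varepsilon^{-4}))$.
\end{theorem}

We describe the proof, which occupies Sections \ref{sec2}--\ref{sec4}. Like the works just mentioned on the real line, we use Bourgain's pigeonholing over scales to reduce the theorem to a smoothing estimate: the trilinear form counting the patterns is small when its last argument oscillates rapidly. The difficulty lies in this estimate, which has to be uniform in $N$. In \cite{CGL} it is proved in three cases, by stationary phase, H\"ormander's theorem on oscillatory integral operators, and the $\sigma$-uniformity method of Li \cite{Li13}. Other proofs of smoothing estimates use sublevel set bounds \cite{Christ, CDR, CG23}, oscillatory integral bounds for the multiplier \cite{HL24}, or Gowers norms and degree lowering \cite{KMPW, DR22}. The shortest that we know is that of Durcik and Roos \cite{DR22}, for the single pair $(t,t^2)$ at unit scale.

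Our argument needs none of these tools. Two applications of the Cauchy--Schwarz inequality remove the first two functions. They leave an integral over $\R^4$ of $g(z_1)g(z_2)g(z_3)g(z_4)$, where $g$ is the oscillating function and $z=(z_1,\ldots,z_4)$ is an explicit map into $\R^4$ (Section \ref{sec3}). The Jacobian of $z$ is essentially a second difference of a function of one variable, and it vanishes only on two hyperplanes. Elsewhere the $z_i$ are independent coordinates, so we can integrate by parts in $z_1$ without disturbing the other three factors (Section \ref{sec4}). This works in the same way for all $N$.

The ingredients have precedents. Peluse \cite{Peluse18} used the Cauchy--Schwarz inequality and a dimension count to treat the same pattern in finite fields. The map $z$ is a version of the map
\begin{equation*}
(a,b,c,d)\mapsto\big(P(a,c),P(a,d),P(b,c),P(b,d)\big)
\end{equation*}
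from Tao's work on expanding polynomials \cite{Tao15}; Raz, Sharir and de Zeeuw \cite{RSZ} used the Jacobian of such a map. Our nondegeneracy condition says that a certain three-web has nonzero curvature, a hypothesis familiar from the work of Joly, M\'etivier and Rauch \cite{JMR} and of Christ \cite{Christ}. The integration by parts is the classical one behind the weak continuity of Jacobians (see \cite{Ball}). What we add is the observation that these ideas combine into a direct proof of the smoothing estimate, with the required uniformity.

The same estimate gives the second theorem of \cite{CGL} (Section \ref{sec5}).

\begin{theorem}\label{thm2}
Let $P_1$ and $P_2$ be linearly independent real polynomials with $P_1(0)=P_2(0)=0$, and let $C_1>0$. There is an $\epsilon_0=\epsilon_0(P_1,P_2,C_1)>0$ with the following property. Suppose that $1-\epsilon_0<\alpha<1$ and that a closed set $E\subset[0,1]$ supports a probability measure $\mu$ with
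\begin{equation}\label{frostman}
\mu([x,x+r])\leq C_1r^{\alpha}\quad\text{for all $x\in\R$ and $0<r\leq1$.}
\end{equation}
Then $E$ contains $x$, $x+P_1(t)$, $x+P_2(t)$ for some $x$ and some $t>0$.
\end{theorem}

Following {\L}aba and Pramanik \cite{LP09} and Fraser, Guo and Pramanik \cite{FGP19}, Theorem 1.2 of \cite{CGL} assumes in addition that $\widehat\mu$ decays, so it is contained in Theorem \ref{thm2}. That Fourier decay can be dispensed with for curved patterns is not new; see Krause \cite{Krause19}, Krause and de Orellana \cite{KdO}, and Choudhary, Liang and Shen \cite{CLS}. We prove the smoothing estimate only for bounded functions. The $L^2$ Sobolev estimates of \cite{CGL} are neither used nor recovered.

\medskip

{\it Notations.} We write $X\lesssim Y$ for $|X|\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The constant $C$ may change from line to line. It may depend on $P_1$ and $P_2$ in Section \ref{sec2}, and it is absolute in Sections \ref{sec3} and \ref{sec4}. All functions are real-valued and Borel. We put $d_i=\deg P_i$. For an integer $n\geq0$, the operator $\E_n$ replaces a function or a measure by its mean density on each dyadic interval $[j2^{-n},(j+1)2^{-n})$. The degree of a nonzero rational function is the degree of its numerator minus that of its denominator.


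\section{Reduction of Theorem \ref{thm1}}\label{sec2}

Let $I$ be an open interval of length at most $1$, let $\eta\neq0$ be real, and let $\gamma\in C^\infty(I)$ and $w\in C_c^\infty(I)$. Define
\begin{equation*}
\Lambda(f_0,f_1,f_2)=\int_I\int_\R f_0(x)f_1(x+\eta s)f_2(x+\gamma(s))\,w(s)\dd x\dd s
\end{equation*}
and $\psi=\log|1-\eta/\gamma'|$. Here is the smoothing estimate. Note that $\eta$ may be arbitrarily small.

\begin{proposition}\label{prop}
Let $M\geq2$, and suppose that on $I$
\begin{equation}\label{hyp}
M^{-1}\leq|\gamma'|,\,|\gamma'-\eta|\leq M,\qquad |\gamma''|,\,|w|,\,|w'|\leq M,\qquad |\psi''|\geq M^{-1}|\eta|.
\end{equation}
If $f_0,f_1,f_2\colon\R\to[-1,1]$ vanish outside $[0,1]$ and $\E_mf_2=0$, then
\begin{equation*}
|\Lambda(f_0,f_1,f_2)|\leq M^{C_0}2^{-m/20},
\end{equation*}
where $C_0$ is an absolute constant.
\end{proposition}

We postpone the proof to Sections \ref{sec3} and \ref{sec4}, and first deduce Theorem \ref{thm1}.

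\subsection{Four rational functions}

Let $D=P_1'(t)^{-1}\,\mathrm{d}/\mathrm{d}t$ and $V=1-P_1'/P_2'$, and put
\begin{equation*}
R_1=P_2'/P_1',\qquad R_2=R_1-1,\qquad R_3=DR_1,\qquad R_4=D(DV/V).
\end{equation*}
Suppose that $t=t(s)$ is a smooth solution of $P_1(t)=N\eta s$ and that $\gamma(s)=P_2(t)/N$. Then $\mathrm{d}/\mathrm{d}s=N\eta D$ and $\psi=\log|V(t)|$, so
\begin{equation}\label{formulas}
\gamma'=\eta R_1(t),\quad \gamma'-\eta=\eta R_2(t),\quad \gamma''=N\eta^2R_3(t),\quad \psi''=N^2\eta^2R_4(t).
\end{equation}

\begin{lemma}\label{rational}
If $P_1$ and $P_2$ are linearly independent and vanish at $0$, then no $R_i$ is identically zero. If moreover $d_1<d_2$, then $R_1$, $R_2$, $R_3$, $R_4$ have degrees $d_2-d_1$, $d_2-d_1$, $d_2-2d_1$, $-d_1-d_2$, respectively.
\end{lemma}

\begin{proof}
If $R$ is a nonconstant rational function, then $\deg DR\leq\deg R-d_1$, with equality when $\deg R\neq0$. By linear independence $R_1$ and $V$ are nonconstant, so $R_1$, $R_2$, $R_3$ are nonzero. Also $DV/V$ is nonzero and has negative degree, so $R_4$ is nonzero. If $d_1<d_2$, then $\deg R_1=d_2-d_1>0$, $\deg V=0$ and $\deg DV=\deg D(1/R_1)=-d_2$. The stated degrees follow.
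\end{proof}

\subsection{Admissible scales}

For the rest of this section $d_1<d_2$ and $U=N^{1/d_2}>1$. Fix $T\geq2$ so large that on each of the two \emph{branches} $(0,1/T)$ and $(T,\infty)$, each of $|P_1|$, $|P_1'|$, $|R_1|,\ldots,|R_4|$ is comparable to a power of $t$. On $(T,\infty)$ the exponent is the degree. The function $|P_1|$ increases on both branches. Fix $A\geq2$ so that its image contains $(0,1/A]$ on the first branch and $[A,\infty)$ on the second. Both $T$ and $A$ depend only on $P_1$ and $P_2$.

For an integer $n\geq2$ put
\begin{equation*}
\rho=2^{-n},\qquad Y=(\rho^2U)^{d_1}.
\end{equation*}
We call $n$ \emph{admissible} if $[\rho Y,Y]$ does not meet $[1/A,A]$. In that case, for $s\in I=(\rho,1)$, the equation $|P_1(t)|=Ys$ has a smooth solution $t=t(s)$ lying on a single branch. Thus
\begin{equation*}
P_1(t)=N\eta s\quad\text{with}\quad \eta=\pm Y/N=\pm\rho^{2d_1}U^{d_1-d_2},
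\end{equation*}
and we set $\gamma(s)=P_2(t)/N$. Choose $w\in C_c^\infty(I)$ with $0\leq w\leq1$, $w=1$ on $[2\rho,1-\rho]$, and $|w'|\lesssim\rho^{-1}$. These data define the form $\Lambda$ at scale $n$.

\begin{lemma}\label{scales}
If $n$ is admissible, then \eqref{hyp} holds with $M=\rho^{-C}$, and for $s\in I$
\begin{equation}\label{sizes}
\rho^{2d_1+1}U\lesssim t(s)\lesssim\rho^2U,\qquad |\gamma(s)|\lesssim\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
On $(T,\infty)$ we have $t\asymp(Ys)^{1/d_1}=\rho^2Us^{1/d_1}$. On $(0,1/T)$ we have $t^{d_1}\lesssim|P_1(t)|\lesssim t$, and hence $\rho Y\lesssim t\lesssim Y^{1/d_1}$. In both cases the bounds for $t$ follow. They give $|\gamma|\lesssim(t+t^{d_2})/U^{d_2}\lesssim\rho^2$.

Write $a\approx b$ if $\rho^C\leq|a/b|\leq\rho^{-C}$. Then $t\approx U$ and $\eta\approx U^{d_1-d_2}$. We claim that $R_i(t)\approx U^{\deg R_i}$. On $(T,\infty)$ this is clear. On $(0,1/T)$ we have $t<1<U$, so $t\approx U\approx1$ and both sides are $\approx1$. Inserting this and $N=U^{d_2}$ into \eqref{formulas}, and using Lemma \ref{rational}, we find
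\begin{equation*}
\gamma'\approx\gamma'-\eta\approx\gamma''\approx\psi''/\eta\approx1.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Passing to a subset, we may assume that $S$ is Borel and $|S|=\varepsilon N$. Let $f(x)=\mathbf{1}_S(Nx)$, so that $\int f=\|f\|_2^2=\varepsilon$. For admissible $n$ and an integer $B\geq2$, split
\begin{equation*}
\Lambda(f,f,f)=\Lambda(f,f,\E_nf)+\Lambda(f,f,\E_{Bn}f-\E_nf)+\Lambda(f,f,f-\E_{Bn}f).
\end{equation*}
By Proposition \ref{prop} and Lemma \ref{scales}, the third term is at most $\rho^{B/20-C}$ in absolute value. We fix $B=B(P_1,P_2)$ so that this is at most $\rho$. By the Cauchy--Schwarz inequality in $x$, the second term is at most $\varepsilon^{1/2}\|\E_{Bn}f-\E_nf\|_2$ in absolute value.

Consider the first term. We have $\E_nf(x+\gamma(s))=\E_nf(x)$ unless $x$ is within $|\gamma(s)|$ of $\rho\mathbb{Z}$. By \eqref{sizes}, such $x\in[0,1]$ form a set of measure $O(\rho)$. Also $\int_0^1(1-w)\leq3\rho$. So the first term differs by $O(\rho)$ from
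\begin{equation*}
\Lambda_0=\int_0^1\int_\R f(x)f(x+\eta s)\,\E_nf(x)\dd x\dd s.
\end{equation*}
Choose $m$ with $|\eta|/2<2^{-m}\leq|\eta|$. Since $|\eta|\leq\rho$, we have $m\geq n$. Substitute $y=x+\eta s$, and keep only the pairs $(x,y)$ that lie in a common dyadic interval of length $2^{-m}$. On such an interval $\E_nf$ is constant, and $0\leq s\leq1$ means that $y-x$ has the sign of $\eta$. By symmetry in $x$ and $y$, and then Jensen's inequality twice,
\begin{equation*}
\Lambda_0\geq\frac{2^{-m}}{2|\eta|}\int_0^1(\E_mf)^2\,\E_nf\geq\frac14\int_0^1(\E_nf)^3\geq\frac{\varepsilon^3}{4}.
\end{equation*}
Altogether, for every admissible $n$ and some $C_2=C_2(P_1,P_2)$,
\begin{equation}\label{onescale}
\Lambda(f,f,f)\geq\frac{\varepsilon^3}{4}-C_22^{-n}-\varepsilon^{1/2}\|\E_{Bn}f-\E_nf\|_2.
\end{equation}

Let $n_0$ be the least integer with $2^{n_0}>A^2$ and $C_22^{-n_0}\leq\varepsilon^3/8$, and put $n_j=B^jn_0$. At most one $n_j$ is inadmissible. Indeed, if $n\geq n_0$ and $n'\geq2n$ were both inadmissible, we would have
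\begin{equation*}
2^{-(2d_1+1)n}U^{d_1}\leq A\quad\text{and}\quad 2^{-2d_1n'}U^{d_1}\geq1/A,
\end{equation*}
which gives $A^2\geq2^{(2d_1-1)n}\geq2^{n_0}$, a contradiction.

Let $K=\lceil256\varepsilon^{-4}\rceil$. At least $K$ of $n_0,\ldots,n_K$ are admissible. By orthogonality,
\begin{equation*}
\sum_{j\geq0}\|\E_{n_{j+1}}f-\E_{n_j}f\|_2^2\leq\|f\|_2^2=\varepsilon.
\end{equation*}
Hence $\|\E_{Bn}f-\E_nf\|_2^2\leq\varepsilon^5/256$ for some admissible $n=n_j$ with $j\leq K$. At this scale \eqref{onescale} gives $\Lambda(f,f,f)\geq\varepsilon^3/16>0$. So there are $x\in\R$ and $s\in I$ such that, with $t=t(s)$, the points $Nx$, $Nx+P_1(t)$, $Nx+P_2(t)$ all lie in $S$. Finally, $t\gtrsim2^{-(2d_1+1)n}U$ by \eqref{sizes}, and $n\leq B^Kn_0\lesssim B^K\log(2/\varepsilon)$. Therefore $t>\exp(-\exp(c\varepsilon^{-4}))U$ for a suitable $c=c(P_1,P_2)$.\qed


\section{Reduction of Proposition \ref{prop}}\label{sec3}

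Put $g=f_2$, $r=2^{-m}$ and $G(x)=\int_{-\infty}^xg$. Since $\E_mg=0$, the function $G$ vanishes on $r\mathbb{Z}$ and outside $[0,1]$, and so $|G|\leq r$. The only properties of $g$ that we need are
\begin{equation}\label{gprop}
\|g\|_\infty\leq1,\qquad\|g\|_1\leq1,\qquad g=G',\qquad\|G\|_1\leq r.
\end{equation}
They are preserved by mollification, and $\Lambda(f_0,f_1,\cdot)$ is continuous on $L^1$. We may therefore assume that $G\in C_c^\infty(\R)$.

Apply the Cauchy--Schwarz inequality in $x$ to remove $f_0$. Expand the square, call the two copies of $s$ by the names $u$ and $u+h$, and replace $x$ by $x-\eta u$. This gives
\begin{equation*}
|\Lambda(f_0,f_1,g)|^2\leq\int_{-1}^1\int_\R f_1(x)f_1(x+\eta h)H(x,h)\dd x\dd h,
\end{equation*}
where
\begin{equation*}
H(x,h)=\int g\big(x-\eta u+\gamma(u)\big)\,g\big(x-\eta u+\gamma(u+h)\big)\,w(u)w(u+h)\dd u.
\end{equation*}
A second application, in $(x,h)$, removes $f_1$:
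\begin{equation}\label{CS}
|\Lambda(f_0,f_1,g)|^4\leq2\iint H(x,h)^2\dd x\dd h=:2Q.
\end{equation}
Let $\Omega=\{(h,u,v):u,\,u+h,\,v,\,v+h\in I\}$, an open subset of $(-1,1)\times I\times I$. Expanding the square once more,
\begin{equation*}
Q=\int_{\R\times\Omega}g(z_1)g(z_2)g(z_3)g(z_4)\,W\dd x\dd h\dd u\dd v,
\end{equation*}
where $W=w(u)w(u+h)w(v)w(v+h)$ has compact support in $\Omega$, and
\begin{align*}
z_1&=x-\eta u+\gamma(u),& z_2&=x-\eta u+\gamma(u+h),\\
z_3&=x-\eta v+\gamma(v),& z_4&=x-\eta v+\gamma(v+h).
\end{align*}
By \eqref{CS}, and since $M\geq2$, Proposition \ref{prop} follows once we show that
\begin{equation}\label{goal}
Q\lesssim M^Cr^{1/5}.
\end{equation}


\section{The Jacobian $J$}\label{sec4}

Let $J$ be the Jacobian determinant of $(z_1,z_2,z_3,z_4)$ with respect to $(x,h,u,v)$. It does not depend on $x$.

\begin{lemma}\label{jacobian}
On $\Omega$ we have $|J|\geq M^{-9}|h|\,|u-v|$.
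\end{lemma}

\begin{proof}
Let $p_1,p_2,p_3,p_4$ be the values of $\gamma'$ at $u$, $u+h$, $v$, $v+h$, and put $q_i=p_i-\eta$. Then
\begin{equation}\label{det}
J=\det\begin{pmatrix}
1&0&q_1&0\\
1&p_2&q_2&0\\
1&0&0&q_3\\
1&p_4&0&q_4
\end{pmatrix}
=q_3p_4(p_2-p_1)-q_1p_2(p_4-p_3).
\end{equation}
Since $\eta(p_j-p_i)=p_iq_j-q_ip_j$, and since $1-\eta/\gamma'$ has constant sign on $I$,
\begin{equation*}
\eta J=p_1q_2q_3p_4-q_1p_2p_3q_4=p_1p_2p_3p_4\left(e^{\psi(u+h)+\psi(v)}-e^{\psi(u)+\psi(v+h)}\right).
\end{equation*}
By \eqref{hyp} we have $|p_i|\geq M^{-1}$ and $e^\psi\geq M^{-2}$. The mean value theorem therefore gives
\begin{align*}
|\eta J|&\geq M^{-8}\,|\psi(u+h)-\psi(u)-\psi(v+h)+\psi(v)|\\
&=M^{-8}\left|\int_0^h\int_v^u\psi''(a+b)\dd a\dd b\right|\geq M^{-9}|\eta|\,|h|\,|u-v|.
\end{align*}
In the last step we used that $\psi''$, being continuous and nonzero, has constant sign on $I$.
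\end{proof}

\begin{proof}[Proof of \eqref{goal}]
For $0<\kappa\leq1$ write
\begin{equation*}
W=\frac{\kappa^2W}{J^2+\kappa^2}+bJ,\qquad b=\frac{WJ}{J^2+\kappa^2},
\end{equation*}
and split $Q=Q_1+Q_2$ accordingly.

In $Q_1$ we use $\kappa^2/(J^2+\kappa^2)\leq(\kappa/|J|)^{1/2}$ and integrate first in $x$. By \eqref{gprop} and Lemma \ref{jacobian},
\begin{equation*}
Q_1\lesssim M^C\kappa^{1/2}\int_\Omega|h|^{-1/2}|u-v|^{-1/2}\dd h\dd u\dd v\lesssim M^C\kappa^{1/2}.
\end{equation*}

In $Q_2$ we integrate by parts. Put $G_i=G(z_i)$, so that $\mathrm{d}G_i=g(z_i)\dd z_i$. The function $bG_1$ is smooth and has compact support in $\R\times\Omega$. By Stokes' theorem,
\begin{equation*}
Q_2=\int b\dd G_1\wedge\mathrm{d}G_2\wedge\mathrm{d}G_3\wedge\mathrm{d}G_4
=-\int G_1\dd b\wedge\mathrm{d}G_2\wedge\mathrm{d}G_3\wedge\mathrm{d}G_4.
\end{equation*}
By \eqref{hyp} and \eqref{det}, each of $|W|$, $|\nabla W|$, $|\nabla J|$ and $|\nabla G_i|$ is $\lesssim M^C$. The function $y\mapsto y/(y^2+\kappa^2)$ and its derivative are bounded by $\kappa^{-2}$, so $|\nabla b|\lesssim M^C\kappa^{-2}$. Integrating first in $x$ again,
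\begin{equation*}
Q_2\lesssim M^C\kappa^{-2}\|G\|_1\leq M^C\kappa^{-2}r.
\end{equation*}
The choice $\kappa=r^{2/5}$ gives \eqref{goal}.
\end{proof}

This completes the proofs of Proposition \ref{prop} and Theorem \ref{thm1}.


\section{Proof of Theorem \ref{thm2}}\label{sec5}

Now $P_1$ and $P_2$ are only assumed to be linearly independent and to vanish at $0$. For $\varphi\in C_c^\infty(\R)$ define
\begin{equation*}
L(f_0,f_1,f_2)=\iint f_0(x)f_1(x+P_1(t))f_2(x+P_2(t))\,\varphi(t)\dd x\dd t,
\end{equation*}
and abbreviate $L(f,f,f)$ to $L(f)$.

\begin{lemma}\label{symmetric}
There is a $t_0=t_0(P_1,P_2)>0$ such that for every $\varphi\in C_c^\infty((0,t_0))$
\begin{equation*}
|L(f_0,f_1,f_2)|\leq C(P_1,P_2,\varphi)\,2^{-m/20}\|f_0\|_\infty\|f_1\|_\infty\|f_2\|_\infty
\end{equation*}
whenever $f_0,f_1,f_2$ are bounded and vanish outside $[0,1]$, and $\E_mf_i=0$ for at least one $i$.
\end{lemma}

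\begin{proof}
Suppose first that $i=2$. By Lemma \ref{rational} we can choose $t_0$ so that on $(0,t_0)$ we have $|P_1|<1$ and none of $P_1',R_1,\ldots,R_4$ has a zero or a pole. The substitution $s=P_1(t)$ turns $L$ into a form $\Lambda$ with $\eta=1$, $\gamma(s)=P_2(t)$ and $w(s)=\varphi(t)/|P_1'(t)|$. Let $I\supset\supp w$ be an open interval whose closure lies in $P_1((0,t_0))$. By \eqref{formulas} with $N=1$ and compactness, \eqref{hyp} holds for some $M$, and Proposition \ref{prop} applies.

For $i=1$ use the pair $(P_2,P_1)$ instead. For $i=0$ replace $x$ by $x-P_1(t)$ and use the pair $(P_2-P_1,-P_1)$. Both pairs are linearly independent, and we take the least of the three values of $t_0$.
\end{proof}

Suppose that Theorem \ref{thm2} fails for some $P_1$, $P_2$, $C_1$. Then there are $\alpha_k\to1$, with $119/120\leq\alpha_k<1$, and closed sets $E_k\subset[0,1]$ that contain no pattern with $t>0$ and support probability measures $\mu_k$ satisfying \eqref{frostman} with $\alpha=\alpha_k$. We may assume that $\mu_k$ converges weakly to a probability measure $\mu$ on $[0,1]$. For every open interval $\Delta$ of length at most $1$ we have $\mu(\Delta)\leq\liminf\mu_k(\Delta)\leq C_1|\Delta|$. So $\mu$ has a density $f$ with $0\leq f\leq C_1$. As translation is continuous in $L^1$,
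\begin{equation*}
\lim_{t\to0}\int f(x)f(x+P_1(t))f(x+P_2(t))\dd x=\int_0^1f^3\geq1.
\end{equation*}
We can thus fix a nonnegative $\varphi\in C_c^\infty((0,t_0))$ for which $L(f)>1/2$.

The measures $\mu_k$ have no atoms, so $\E_m\mu_k$ vanishes outside $[0,1]$. By \eqref{frostman}, $\|\E_m\mu_k\|_\infty\leq C_12^{m/120}$. The difference $L(\E_{m+1}\mu_k)-L(\E_m\mu_k)$ is a sum of three terms, each having $\E_{m+1}\mu_k-\E_m\mu_k$ as one argument. This function is annihilated by $\E_m$, so Lemma \ref{symmetric} gives
\begin{equation}\label{telescope}
|L(\E_{m+1}\mu_k)-L(\E_m\mu_k)|\leq C_32^{-m/20+3m/120}=C_32^{-m/40}
\end{equation}
with $C_3$ independent of $k$ and $m$.

Since $\E_nf\to f$ boundedly and in $L^1$, we can fix $n$ so that $L(\E_nf)>1/2$ and $\sum_{m\geq n}C_32^{-m/40}<1/4$. Since $\mu$ has no atoms, $\E_n\mu_k\to\E_nf$ uniformly as $k\to\infty$, and we can fix $k$ with $L(\E_n\mu_k)>1/2$. By \eqref{telescope}, $L(\E_m\mu_k)>1/4$ for all $m\geq n$. Hence for each such $m$ there are $x_m\in[0,1]$ and $t_m\in\supp\varphi$ such that $x_m$, $x_m+P_1(t_m)$ and $x_m+P_2(t_m)$ are all within $2^{-m}$ of $E_k$. A limit point of $(x_m,t_m)$ gives a pattern in $E_k$ with $t>0$. This contradiction proves Theorem \ref{thm2}.\qed


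\end{document}
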